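\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newcommand{\rn}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eig}{\operatorname{eig}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Max-plus definite closures by comparison of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sergeev proved that all definite forms of a max-plus matrix with finite permanent have the same closure. We give a proof of a few lines, which shows that each definite form is bounded above by a power of any other. It uses no eigenvectors, bases or adjugates. We also recover the equality of the eigenspaces and the Hilbert distances from their inner structures to the boundary.
\end{abstract}

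\keywords{Max-algebra, definite form, Kleene star, monomial matrix, Hilbert distance}
\subjclass[2020]{15A80, 15A18}
\maketitle

\section{Introduction}\label{s:intro}

This paper gives a short proof of the main result of S.~Sergeev~\cite{Ser07}: if a max-plus matrix $A$ has finite permanent, then the closure of its definite form does not depend on the maximal permutation used to construct that form.

We know of two earlier approaches. In~\cite{Ser07} one first shows that the definite forms have the same eigenspace, by examining the possible supports of eigenvectors and the cycles of a maximal permutation. One then shows that a closure is determined by its column span. This second step rests there on the uniqueness of max-plus bases, although it also follows from the minimality property of the columns of a closure noted in~\cite[Sect.~3.1]{Ser09}. The other approach starts from Yoeli's theorem~\cite{Yoe61} that the closure of a definite matrix equals its adjugate. One combines this with the rule for the adjugate of a product with an invertible matrix, and identifies the closure of each definite form with $\per(A)^{-1}A\adj(A)$. See~\cite{Ser09} and~\cite[Cor.~3.4 and Prop.~3.8]{Niv}.

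Both approaches describe the closure through another object, and then prove that this object is independent of the permutation. We compare two definite forms $B$ and $C$ directly. They are related by $C=BQ^{-1}$, where $Q$ is a monomial matrix with $Q\le B$ and $Q^{-1}\le C$. Some power $Q^m$ is diagonal, and this lets us replace $Q^{-1}$ by $Q^{m-1}$. Hence $C\le B^m$, and the theorem follows by symmetry. Unlike the second approach, ours gives no formula in terms of minors. It gives instead a bound on the exponent, which turns out to be sharp.

The use of a monomial factor to write a definite form is taken from~\cite{Ser09} and~\cite{Niv}. Expressing an inverse as a positive power is a classical device; for finite groups of max-plus matrices see~\cite{IJK}. Our inequality $Q^{-m}\le I$ is a matrix counterpart of the observation in~\cite{Ser07} that the cycles of a maximal permutation of a definite matrix are critical. We have not found the comparison of powers in the literature.

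Sect.~\ref{s:tools} contains the definitions and the standard reason why the closures exist. The theorem is Prop.~\ref{p:main} of Sect.~\ref{s:closures}. Sect.~\ref{s:inner}, which is not needed for it, gives a brief derivation of the results of~\cite{Ser07} on Hilbert distances. None of our proofs relies on a cited result.

\section{Basic notions of max-algebra}\label{s:tools}

We work in $\rn_{\max}=\rn\cup\{-\infty\}$ with $\oplus=\max$ and $\odot=+$, and we write $\zero=-\infty$ and $\one=0$. Until Sect.~\ref{s:inner}, all products, powers and inverses are max-plus ones. Matrices are $n\times n$, may have entries equal to $\zero$, and are ordered entrywise. Multiplication on either side preserves this order. The identity matrix is $I$, and the \emph{closure} of $B$ is
\[
B^*=I\oplus B\oplus B^2\oplus\cdots,
\]
provided that the powers of $B$ are bounded above.

A matrix is \emph{monomial} if each row and each column has exactly one entry different from $\zero$. Monomial matrices form a group, and their underlying permutations compose when the matrices are multiplied. In particular, the $n!$-th power of a monomial matrix is diagonal.

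The \emph{weight} of a permutation $\sigma$ with respect to $A$ is $w(\sigma)=\bigodot_i A_{i\sigma(i)}$. The greatest weight is the \emph{permanent} $\per(A)$, and a permutation attaining it is \emph{maximal}. Suppose that $\per(A)\ne\zero$ and that $\sigma$ is maximal. Let $P_\sigma$ be obtained from $A$ by keeping the entries $A_{i\sigma(i)}$ and replacing the others by $\zero$. Then $P_\sigma$ is monomial and $P_\sigma\le A$. The \emph{definite form} of $A$ corresponding to $\sigma$ is $AP_\sigma^{-1}$. Its entries are
\begin{equation}\label{e:form}
(AP_\sigma^{-1})_{ij}=A_{i\sigma(j)}A_{j\sigma(j)}^{-1},
\end{equation}
in agreement with the definition in~\cite{Ser07}.

We regard $B_{ij}$ as the weight of an edge from $i$ to $j$, so that $(B^k)_{ij}$ is the greatest weight of a walk of length $k$ from $i$ to $j$. The matrix $B$ is \emph{definite} if its diagonal entries equal $\one$ and no cycle has weight greater than $\one$. The next statement is well known (see~\cite{But03} and~\cite{Car71}), and every approach needs it for the theorem to make sense.

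\begin{proposition}\label{p:exist}
Every definite form is definite. Every definite matrix has a closure, whose diagonal entries equal $\one$.
\end{proposition}

\textbf{Proof.} By~(\ref{e:form}), the diagonal entries of $B=AP_\sigma^{-1}$ equal $\one$. Extend a cycle without repeated nodes to a permutation $\pi$ by fixing all other nodes. The weight of this cycle in $B$ is $\bigodot_i B_{i\pi(i)}=w(\sigma\pi)w(\sigma)^{-1}\le\one$, so $B$ is definite.

In a definite matrix, deleting a cycle from a walk does not decrease its weight. Thus every walk can be reduced, without loss of weight, to one of length less than $n$, and every closed walk to one of length zero.\hfill$\square$

\section{Definite closures and definite eigenspaces}\label{s:closures}

We can now prove the theorem, which is Prop.~10 in the arXiv version of~\cite{Ser07}.

\begin{proposition}\label{p:main}
Let $A$ be a max-plus matrix with $\per(A)\ne\zero$. If $B$ and $C$ are definite forms of $A$, then $B^*=C^*$.
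\end{proposition}

\textbf{Proof.} Write $B=AP_\sigma^{-1}$ and $C=AP_\tau^{-1}$, and put $Q=P_\tau P_\sigma^{-1}$. Since $P_\tau\le A$ and $P_\sigma\le A$, we have
\[
Q\le B,\qquad Q^{-1}\le C,\qquad C=BQ^{-1}.
\]
Let $m=n!$. The matrix $Q^{-m}$ is diagonal, and $Q^{-m}\le C^m\le C^*$. The diagonal entries of $C^*$ equal $\one$, so $Q^{-m}\le I$. Therefore
\begin{equation}\label{e:key}
C=B\,Q^{m-1}\,Q^{-m}\le B\,B^{m-1}=B^m.
\end{equation}
Every power of $C$ is thus bounded by a power of $B$, which gives $C^*\le B^*$. Exchanging $\sigma$ and $\tau$ gives $B^*\le C^*$.\hfill$\square$

\medskip
This common matrix is the \emph{definite closure} of $A$. For a definite matrix $B$, let $\eig(B)$ be the set of solutions of $Bx=x$. The equality of eigenspaces, which precedes the theorem in~\cite{Ser07}, is now a consequence of it. No assumption on the support of $x$ is needed.

\begin{proposition}\label{p:eig}
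If $B$ is definite, then $\eig(B)$ is the column span of $B^*$. In particular, all definite forms of a matrix have the same eigenspace.
\end{proposition}

\textbf{Proof.} If $Bx=x$, then $x=B^*x$ lies in the column span. Conversely, $I\le B$ implies $BB^*=B^*$, so $B$ fixes every vector $B^*u$. The last assertion follows from Prop.~\ref{p:main}.\hfill$\square$

\medskip
The exponent in~(\ref{e:key}) can be lowered by reading the argument one column at a time.

\begin{proposition}\label{p:sharp}
Let $B$ and $C$ be the definite forms corresponding to $\sigma$ and $\tau$, and let $\ell$ be the length of the longest cycle of $\sigma^{-1}\tau$. Then $C\le B^\ell$.
\end{proposition}

\textbf{Proof.} The nonzero entries of $Q$ are in the positions $(i,\sigma^{-1}\tau(i))$. Suppose that $j$ lies on a cycle of $\sigma^{-1}\tau$ of length $r$. The only nonzero entry in column $j$ of $Q^{-r}$ is then the diagonal one, and it is at most $\one$ because $Q^{-r}\le C^*$. Hence column $j$ of $C=BQ^{r-1}Q^{-r}$ is bounded by column $j$ of $B^r$. Finally, $B^r\le B^\ell$ since $I\le B$.\hfill$\square$

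\medskip
Three examples illustrate the argument.

\medskip
\emph{Example 1.} The following matrix from~\cite{Ser07} has exactly two definite forms:
\[
A=\begin{pmatrix}2&0&2\\1&1&3\\0&-3&-2\end{pmatrix},\quad
B=\begin{pmatrix}0&-1&2\\1&0&1\\-4&-4&0\end{pmatrix},\quad
C=\begin{pmatrix}0&-1&2\\1&0&1\\-3&-5&0\end{pmatrix}.
\]
Neither form is bounded by the other. Here
\[
Q=\begin{pmatrix}-\infty&-1&-\infty\\1&-\infty&-\infty\\-\infty&-\infty&0\end{pmatrix}
\]
satisfies $Q^2=I$, so $C=BQ\le B^2$ and $B=CQ\le C^2$.

\medskip
\emph{Example 2.} Let $\ell\ge2$ and $n=\ell+1$, and let $\tau$ be the cycle $1\to2\to\dots\to\ell\to1$ with $n$ fixed. Put $\one$ in the positions $(i,i)$, $(i,\tau(i))$ and $(n,1)$ of $A$, and $\zero$ elsewhere. The identity and $\tau$ are both maximal. Their definite forms are $B=A$ and a matrix $C$ with $C_{n\ell}=A_{n1}=\one$. A walk of nonzero weight in $B$ from $n$ to $\ell$ has at least $\ell$ edges, so $(B^{\ell-1})_{n\ell}=\zero$. Thus the exponent in Prop.~\ref{p:sharp} cannot be lowered in general.

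\medskip
\emph{Example 3.} The existence of a diagonal power of $Q$ is essential. Take $\mathbb Z$ as the index set, let $T$ be the permutation matrix of the shift $i\mapsto i+1$, and put $A=I\oplus T$. The identity and the shift both have weight $\one$, and they give the forms $I\oplus T$ and $I\oplus T^{-1}$. The closure of the first has $\one$ exactly where $j\ge i$, and the closure of the second exactly where $j\le i$.

\section{Inner structures and Hilbert distances}\label{s:inner}

The eigenspaces $\eig(A_\mu)$ defined below originate in work of Butkovi\v{c}~\cite{But00}, and Prop.~\ref{p:dist} collects the facts about their distances to the boundary that were proved in~\cite{Ser07}. We keep the distance formula of~\cite{Ser07} and the idea of lowering one coordinate, but avoid expanding vectors in the columns of a closure. Related arguments appear in~\cite[Sect.~3.2]{GM} and~\cite{GJST}, and we claim no novelty for this section.

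From now on we use ordinary arithmetic and, as in~\cite{Ser07}, consider only vectors in $\rn^n$. The \emph{Hilbert distance} is
\[
d_H(x,y)=\max_{i,j}\bigl((y_i-x_i)-(y_j-x_j)\bigr).
\]
Let $A$ be definite, and suppose that the set $E$ of pairs $(i,j)$ with $i\ne j$ and $A_{ij}>-\infty$ is nonempty. Put
\[
s_{ij}(y)=y_i-y_j-A_{ij}\quad\text{for }(i,j)\in E,\qquad s(y)=\min_{(i,j)\in E}s_{ij}(y).
\]
Since the diagonal of $A$ is $0$, we have $\eig(A)=\{y\mid s(y)\ge0\}$. The \emph{face} $\Gamma_{ij}$ is the part of $\eig(A)$ where $s_{ij}=0$. The \emph{boundary} $\Gamma(\eig(A))$ is the union of the faces, that is, the set where $s=0$.

Let $\lambda$ be the greatest mean weight of a cycle with edges in $E$, or $-\infty$ if there is no such cycle. For a real $\mu$ with $\lambda\le\mu\le0$, let $A_\mu$ be obtained by subtracting $\mu$ from the off-diagonal entries of $A$. This matrix is definite, and passing to it adds $\mu$ to every $s_{ij}$. Hence
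\begin{equation}\label{e:levels}
\eig(A_\mu)=\{y\mid s(y)\ge-\mu\},\qquad \Gamma(\eig(A_\mu))=\{y\mid s(y)=-\mu\}.
\end{equation}

\begin{proposition}\label{p:dist}
Let $y\in\eig(A)$, and let $d$ be the Hilbert distance from $y$ to $\Gamma(\eig(A))$.
\begin{itemize}
\item[1)] $d=s(y)$, and $d_H(y,\Gamma_{ij})=d$ whenever $s_{ij}(y)=s(y)$;
\item[2)] $d\ge-\mu$ iff $y\in\eig(A_\mu)$, and $d=-\mu$ iff $y\in\Gamma(\eig(A_\mu))$;
\item[3)] if $\lambda$ is finite, then $d\le-\lambda$; if also $y\in\eig(A_\lambda)$, then $d_H(y,\Gamma_{ij})=-\lambda$ for every edge $(i,j)$ of a cycle in $E$ with mean weight $\lambda$.
\end{itemize}
\end{proposition}

\textbf{Proof.} 1) If $x\in\Gamma_{kl}$, then $d_H(x,y)\ge s_{kl}(y)-s_{kl}(x)\ge s(y)$. Now let $s_{ij}(y)=s(y)$, and obtain $x$ from $y$ by subtracting $s(y)$ from $y_i$. No $s_{kl}$ decreases by more than $s(y)$, and $s_{ij}$ becomes $0$. So $x\in\Gamma_{ij}$, and $d_H(x,y)=s(y)$.

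2) This follows from 1) and~(\ref{e:levels}).

3) Along a cycle of mean weight $\lambda$, the numbers $s_{ij}(y)$ have mean $-\lambda$, because the coordinates of $y$ cancel. Thus $s(y)\le-\lambda$. If $y\in\eig(A_\lambda)$, then each of these numbers is at least $-\lambda$, so each equals $-\lambda=s(y)$, and 1) applies.\hfill$\square$

\medskip
The bound $-\lambda$ is attained: the coordinatewise maximum of the columns of $A_\lambda^*$ has finite coordinates, and it lies in $\eig(A_\lambda)$ by Prop.~\ref{p:eig}.

\end{document}
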